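\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cat}{\mathsf{C}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\SM}{\mathsf{SM}}
\newcommand{\SMps}{\mathsf{SM}^{\mathrm{ps}}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\Conn}{\mathsf{Conn}_{\mathrm{nilp}}(\bar X,D)}
\newcommand{\Higgs}{\mathsf{Higgs}_{\mathrm{nilp}}^{0,\mathrm{ss}}(\bar X,D)}
\newcommand{\shHom}{\mathcal{H}\mathrm{om}}
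\newcommand{\delbar}{\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\title[NAHC for extensions via gauge fixing]{The non-abelian Hodge correspondence for extensions on curves via gauge fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tran has shown that the Simpson--Mochizuki correspondence on a curve, for logarithmic bundles with nilpotent residues, extends to an exact equivalence between all flat bundles and all semistable Higgs bundles of degree zero. We give a short proof that uses no moduli spaces and no twistor theory. An induction on triangular matrices puts objects and morphisms into a normal form. The two normal forms are then matched by Serre duality and Riemann--Roch if the curve has a puncture, and by a K\"ahler identity if it has none.
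\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Harmonic metrics relate flat bundles to Higgs bundles, but they exist only on semisimple objects. A second argument is needed to carry the correspondence over to iterated extensions. Simpson \cite[Section 3]{Sim92} supplied one for projective varieties, and Tran \cite{Tra26} recently supplied one for quasi-projective curves.

Fix a smooth connected projective complex curve $\bar X$ of genus $g$ and a finite, possibly empty, set $D\subset \bar X$, with complement $X$. We compare the category $\Conn$ of logarithmic connections with the category $\Higgs$ of semistable logarithmic Higgs bundles of degree $0$; in both, the residues are required to be nilpotent. Their semisimple objects correspond under the equivalence $\SMps$ of Simpson \cite{Sim90} and Mochizuki \cite{Moc09}. The purpose of this paper is to give an elementary proof of the following result, which is \cite[Theorem 1.1]{Tra26}.

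\begin{theorem}\label{thm:main}
The functor $\SMps$ extends to a $\CC$-linear exact equivalence of abelian categories
\[\SM:\Conn\to\Higgs.\]
\end{theorem}

\subsection{Earlier approaches}
For $D=\emptyset$, Simpson describes iterated extensions by nilpotent solutions of a Maurer--Cartan equation, and compares the two sides through a formality theorem for differential graded categories. That argument does not apply directly to logarithmic forms. Tran instead degenerates a bundle to its semisimplification inside a framed moduli space, transports the resulting formal arc by an isomorphism coming from \cite{BBT24}, and algebraizes it. To treat morphisms he constructs moduli spaces of triples and proves a De Rham--Dolbeault comparison with artinian coefficients, using mixed twistor $\mathcal D$-modules.

We return to the Maurer--Cartan equation. Our observation is that a puncture makes the problem easier: on both sides $H^2$ vanishes, so there are no obstructions to match. All that remains to be compared is the dimension of $H^1$, and Riemann--Roch computes it. For $D\ne\emptyset$ we use nothing about $\SMps$ except that it is a $\CC$-linear equivalence preserving ranks.

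\subsection{A sketch of the proof}
Every object, flat or Higgs, is obtained from a semisimple object $V$ by adding to its operator $d$ a strictly upper triangular one-form $\eta$ with $d\eta+\eta\wedge\eta=0$. Let $L$ be a complement to the exact one-forms, functorial for morphisms of semisimple objects. Working away from the diagonal one entry at a time, we show in Proposition~\ref{prop:gauge} that $\eta$ can be moved into $L$. The same induction shows that a morphism between two such normal forms is just a morphism of the semisimple objects intertwining the one-forms.

If $D\neq\emptyset$, then $d$ maps onto the two-forms, and the equation for $\eta\in L$ has exactly one triangular solution with a given triangular component in $H^1(V,V)$ (Proposition~\ref{prop:solve}). Each category is therefore determined by its semisimple objects and the spaces $H^1$ between them, and these agree on the two sides. If $D=\emptyset$, a single $L$ serves for both sides, and the two equations coincide on it.

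\begin{remark}
For $D\ne\emptyset$ our functor depends on choices of complements and of linear isomorphisms. We do not claim that it is isomorphic to the particular functor built in \cite{Tra26}. It does share with that functor the preservation of ranks, socle filtrations and cohomology (Corollary~\ref{cor:properties}).
\end{remark}

\subsection{Acknowledgement of sources}
The ingredients are classical. Gauge fixing and the recursion \eqref{eq:fixed} are nilpotent versions of Kuranishi's method \cite{Kur65}; compare Chen's formal power series connections \cite{Che77} and Goldman--Millson \cite{GM88}. The case $D=\emptyset$ is Simpson's theorem, and our treatment of it adapts his argument. The vanishing of $H^2$ is well known for twisted Higgs bundles; see for instance \cite[Section 2]{MS14}. Proposition~\ref{prop:solve} is a concrete instance of the principle that a hereditary length category is determined by its Ext-quiver \cite{Gab73,DX98}; see also \cite{Eri04}, and \cite{Tod18} for Ext-quivers of semistable sheaves. We prove directly all that we need of these ideas, and use no result of \cite{Tra26}.

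\section{Preliminaries on logarithmic bundles}
Put $\Omega=\Omega^1_{\bar X}(\log D)$, a line bundle of degree $2g-2+|D|$.

\subsection{Flat connections and Higgs bundles}
Let $\lambda\in\{0,1\}$. A \emph{logarithmic $\lambda$-connection} is a vector bundle $E$ on $\bar X$ together with a $\CC$-linear map $\nabla:E\to E\otimes\Omega$ such that $\nabla(as)=\lambda\, s\otimes \partial a+a\nabla s$ for local functions $a$ and sections $s$. We treat both sides at once by writing
\[\Cat_1=\Conn,\qquad \Cat_0=\Higgs.\]
The following facts are standard.

\begin{lemma}\label{lem:abelian}
Morphisms in $\Cat_\lambda$ have constant rank on $\bar X$. The category $\Cat_\lambda$ is abelian of finite length, and is closed under extensions of logarithmic $\lambda$-connections.
\end{lemma}
\begin{proof}
Nilpotence of residues passes to invariant subbundles, quotient bundles and extensions. A logarithmic connection has degree $-\sum_{p\in D}\tr\Res_p\nabla$, so every invariant subbundle of an object of $\Cat_1$ has degree $0$. The saturation of an invariant subsheaf is invariant. Thus, for either $\lambda$, the objects of $\Cat_\lambda$ are the $\lambda$-connections of degree $0$ with nilpotent residues whose invariant subsheaves have degree $\le0$. These conditions pass to extensions, and to invariant subbundles and quotient bundles of degree $0$.

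If $f$ is a morphism with image $I$, and $I'$ is the saturation of $I$, then
\[0\le-\deg\ker f=\deg I\le\deg I'\le0.\]
So $I=I'$, and the kernel, image and cokernel of $f$ are bundles lying in $\Cat_\lambda$. The length of an object is at most its rank.
\end{proof}

The simple objects of $\Cat_1$ are the irreducible connections, and those of $\Cat_0$ are the stable Higgs bundles. By Schur's lemma their endomorphisms are scalars. Let $\Ss_\lambda\subset\Cat_\lambda$ be the full subcategory of semisimple objects.

\subsection{Smooth logarithmic forms}
For a vector bundle $E$ on $\bar X$, let $A^0(E)$ be its space of $C^\infty$ sections over $\bar X$, and set
\[A^1(E)=A^0(E\otimes\Omega)\oplus A^{0,1}(E),\qquad A^2(E)=A^{0,1}(E\otimes\Omega).\]
We regard these as spaces of $E$-valued forms on $X$. A logarithmic $\lambda$-connection makes $A^\bullet(E)$ a complex with differential $d=\delbar+\nabla$. In a holomorphic frame in which $\nabla$ has matrix $\Theta$, this is $d=\lambda\partial+\delbar+\Theta$. For $E,F\in\Cat_\lambda$ we write $A^\bullet(E,F)$ for the complex attached to $\shHom(E,F)$, and $H^i(E,F)$ for its cohomology. The differential obeys the graded Leibniz rule for composition, and $H^0(E,F)=\Hom_{\Cat_\lambda}(E,F)$.

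Suppose that $\eta\in A^1(E,E)$ satisfies $(d+\eta)^2=0$ on $A^\bullet(E)$, that is,
\begin{equation}\label{eq:MC}
d\eta+\eta\wedge\eta=0.
\end{equation}
Every $\delbar$-operator on a curve is integrable, so $\delbar+\eta^{0,1}$ is a new holomorphic structure on the smooth bundle $E$ over $\bar X$. Equation \eqref{eq:MC} says that $\nabla+\eta^{1,0}$ takes holomorphic sections of $E$ to holomorphic sections of $E\otimes\Omega$ for this structure. We obtain a logarithmic $\lambda$-connection $E_\eta$, algebraic by GAGA, whose operator is $d+\eta$. A morphism $E_\eta\to F_\xi$ is a smooth bundle map intertwining the operators, i.e., an element $f\in A^0(E,F)$ with
\begin{equation}\label{eq:morphism}
df=f\eta-\xi f.
\end{equation}

\begin{lemma}\label{lem:cohomology}
For $E,F\in\Cat_\lambda$, the space $H^2(E,F)$ is dual to the space of morphisms $F\to E$ that vanish at every point of $D$. If $D\neq\emptyset$, then $H^2(E,F)=0$ and
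\begin{equation}\label{eq:h1}
\dim H^1(E,F)=\dim\Hom_{\Cat_\lambda}(E,F)+(2g-2+|D|)\rank E\rank F.
\end{equation}
\end{lemma}
\begin{proof}
Put $M=\shHom(E,F)$. The Dolbeault complex of $M\otimes\Omega$, shifted by one, is a subcomplex of $A^\bullet(E,F)$, and the quotient is the Dolbeault complex of $M$. By the long exact sequence, $H^2(E,F)$ is a quotient of $H^1(\bar X,M\otimes\Omega)$, all $H^i(E,F)$ are finite dimensional, and Riemann--Roch gives
\begin{equation}\label{eq:euler}
\sum_i(-1)^i\dim H^i(E,F)=\chi(M)-\chi(M\otimes\Omega)=-\rank M\cdot\deg\Omega.
\end{equation}

By Serre duality, each functional on $H^1(\bar X,M\otimes\Omega)$ is $\omega\mapsto\int_{\bar X}\tr(s\omega)$ for a unique holomorphic bundle map $s:F\to E$ vanishing on $D$. It descends to $H^2(E,F)$ if and only if $\int\tr(s\,d\beta)=0$ for all $\beta\in A^{0,1}(M)$. Now $\tr(s\beta)$ is a smooth $(0,1)$-form on $\bar X$, so Stokes' theorem gives
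\[\int_{\bar X}\tr(ds\wedge\beta)+\int_{\bar X}\tr(s\,d\beta)=\lambda\int_{\bar X}\partial\tr(s\beta)=0.\]
Since $ds$ has type $(1,0)$, the condition is equivalent to $ds=0$. This proves the first claim. By Lemma~\ref{lem:abelian}, a morphism vanishing at one point is zero. Hence $H^2(E,F)=0$ when $D\ne\emptyset$, and \eqref{eq:euler} becomes \eqref{eq:h1}.
\end{proof}

\subsection{The polystable correspondence}
Here is what we use about the functor that is to be extended.

\begin{theorem}[\cite{Sim90}, {\cite[Theorem 1.1]{Moc09}}]\label{thm:ps}
Tame harmonic bundles give a $\CC$-linear equivalence $\SMps:\Ss_1\to\Ss_0$ which preserves ranks.
\end{theorem}

When $D=\emptyset$ we also use the basic Hodge theory of harmonic bundles \cite[Sections 1 and 2]{Sim92}. In that case $\SMps$ leaves the underlying smooth bundles and bundle maps unchanged. So for $V,W\in\Ss_1$ the space $A^\bullet(V,W)$ carries both a flat differential $d_1$ and a Higgs differential $d_0$. Put $\delta=d_1-d_0$; Simpson's names for $d_1,d_0,\delta$ are $D,D'',D'$. With respect to harmonic metrics on $V,W$ and a K\"ahler metric on $\bar X$, one has
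\begin{equation}\label{eq:hodge}
\delta^2=0,\qquad d_0^*=-\sqrt{-1}\,[\Lambda,\delta],\qquad A^1=d_0A^0\oplus\ker(d_0^*:A^1\to A^0),
\end{equation}
where $\Lambda$ is contraction with the K\"ahler form.

\section{Normal forms for iterated extensions}
Throughout this section $\lambda$ is fixed, and we write $\Cat=\Cat_\lambda$ and $\Ss=\Ss_\lambda$.

\subsection{Bimodules and triangular elements}
A \emph{bimodule} is a $\CC$-bilinear functor $P$ from $\Ss^{\mathrm{op}}\times\Ss$ to vector spaces. In other words, elements of $P(V,W)$ can be composed on either side with morphisms of $\Ss$. Each $A^i$ is a bimodule, and $d$ is a map of bimodules.

Choose a set $\Sigma$ of representatives for the simple objects. Every $V\in\Ss$ is canonically $\bigoplus_{S\in\Sigma}V_S\otimes S$ with $V_S=\Hom(S,V)$. Consequently
\begin{equation}\label{eq:bimodule}
P(V,W)=\bigoplus_{S,T\in\Sigma}\Hom_\CC(V_S,W_T)\otimes P(S,T),
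\end{equation}
naturally in $V$, $W$ and $P$. A bimodule is thus nothing more than a family of vector spaces $P(S,T)$ indexed by $\Sigma\times\Sigma$. In particular, every sub-bimodule has a complement, and two bimodules are isomorphic as soon as their values on each pair $(S,T)$ have the same dimension.

\begin{definition}
Let $P$ be a bimodule. An element $\eta\in P(V,V)$ is \emph{triangular} if, for some decomposition $V=V_1\oplus\dots\oplus V_n$ in $\Ss$, its entries $\eta_{ij}\in P(V_j,V_i)$ vanish for $i\geq j$. The category $\Nil(P)$ has as objects the pairs $(V,\eta)$ with $V\in\Ss$ and $\eta\in P(V,V)$ triangular. A morphism $(V,\eta)\to(W,\xi)$ is a morphism $f:V\to W$ in $\Ss$ such that $f\eta=\xi f$.
\end{definition}
The decomposition is not part of the data, and morphisms need not respect it.

\subsection{Gauge fixing}
\begin{definition}
A \emph{slice} is a sub-bimodule $L\subset A^1$ such that $A^1=dA^0\oplus L$. We denote by $\MC(L,d)$ the full subcategory of $\Nil(L)$ on the pairs satisfying \eqref{eq:MC}.
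\end{definition}

\begin{prop}\label{prop:gauge}
For every slice $L$, the functor
\[\MC(L,d)\to\Cat,\qquad (V,\eta)\mapsto V_\eta,\quad f\mapsto f,\]
is a $\CC$-linear equivalence.
\end{prop}
\begin{proof}
If $\eta$ is triangular for $V=\bigoplus V_j$, then the subbundles $V_1\oplus\dots\oplus V_j$ are preserved by $d+\eta$ and exhibit $V_\eta$ as an iterated extension of the $V_j$. So $V_\eta\in\Cat$ by Lemma~\ref{lem:abelian}. A morphism of $\MC(L,d)$ makes both sides of \eqref{eq:morphism} zero. The functor is therefore well defined, and it is clearly linear and faithful.

\emph{Fullness.} Let $f:V_\eta\to W_\xi$ be a morphism. Choose decompositions of $V$ and $W$ for which $\eta$ and $\xi$ are triangular. Then \eqref{eq:morphism} reads
\[df_{ij}=\sum_{k<j}f_{ik}\eta_{kj}-\sum_{k>i}\xi_{ik}f_{kj}.\]
We prove $df_{ij}=0$ by induction on the integer $j-i$, which takes finitely many values. Each entry $f_{ab}$ on the right has $b-a<j-i$, so by induction it is a morphism in $\Ss$. (For the least value of $j-i$ both sums are empty.) As $L$ is a sub-bimodule, the right side lies in $L$, and hence $df_{ij}\in dA^0\cap L=0$. Thus $df=0$, and \eqref{eq:morphism} gives $f\eta=\xi f$.

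\emph{Essential surjectivity.} Let $E\in\Cat$ have a composition series with successive quotients $V_1,\dots,V_n$, and put $V=\bigoplus V_j$. A smooth splitting of the series over $\bar X$ identifies $E$ with $V_\beta$, where $\beta\in A^1(V,V)$ is triangular for this decomposition. We look for $u\in A^0(V,V)$ and $\eta\in L(V,V)$, triangular for the same decomposition, such that
\begin{equation}\label{eq:conjugate}
(d+\beta)\circ(1+u)=(1+u)\circ(d+\eta).
\end{equation}
In entries, this asks that for $i<j$
\[\eta_{ij}-du_{ij}=\beta_{ij}+\sum_{i<k<j}\bigl(\beta_{ik}u_{kj}-u_{ik}\eta_{kj}\bigr).\]
The unknowns on the right are closer to the diagonal than $(i,j)$. Since $A^1=dA^0+L$, we can choose $u_{ij}$ and $\eta_{ij}$ by induction on $j-i$. The map $1+u$ is invertible because $u^n=0$. So \eqref{eq:conjugate} shows that $(d+\eta)^2=0$, and that $1+u$ is an isomorphism $V_\eta\to V_\beta\simeq E$.
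\end{proof}

\subsection{Solving the Maurer--Cartan equation}
\begin{prop}\label{prop:solve}
Suppose that $D\neq\emptyset$. There is a $\CC$-linear equivalence $\Nil(H^1)\to\Cat$ which, on the pairs $(V,0)$ and their morphisms, is the inclusion of $\Ss$.
\end{prop}
\begin{proof}
Choose complements of bimodules
\[\ker(d:A^1\to A^2)=dA^0\oplus H,\qquad A^1=dA^0\oplus H\oplus K.\]
Then $H\simeq H^1$, and $L=H\oplus K$ is a slice. Let $p:L\to H$ be the projection. By Proposition~\ref{prop:gauge}, it suffices to show that
\begin{equation}\label{eq:projection}
\MC(L,d)\to\Nil(H),\qquad (V,\eta)\mapsto(V,p\eta),\quad f\mapsto f,
\end{equation}
is an isomorphism of categories.

By Lemma~\ref{lem:cohomology}, $d:K\to A^2$ is an isomorphism of bimodules. Call its inverse $G$. Given $h\in H(V,V)$, an element $\eta\in A^1(V,V)$ lies in $h+K$ and satisfies \eqref{eq:MC} if and only if it is a fixed point of
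\begin{equation}\label{eq:fixed}
T_h(\eta)=h-G(\eta\wedge\eta).
\end{equation}
Suppose that $h$ is triangular for $V=V_1\oplus\dots\oplus V_n$, and let $N\subset A^1(V,V)$ consist of the elements that are triangular for this decomposition. Then $T_h$ preserves $N$. If two elements of $N$ agree in the entries with $j-i\le m$, then their images agree in the entries with $j-i\le m+1$. Hence $T_h^n$ is constant on $N$, and $T_h$ has exactly one fixed point in $N$, namely
\[\eta(h)=T_h^m(0)\qquad(m\gg0).\]
This formula does not involve the decomposition. We have $p\eta(h)=h$. Conversely, if $(V,\eta)\in\MC(L,d)$, then $\eta$ and $p\eta$ are triangular for a common decomposition, so $\eta=\eta(p\eta)$ by uniqueness. Thus \eqref{eq:projection} is bijective on objects.

It is clearly faithful. Finally, let $f:(V,h)\to(W,h')$ be a morphism in $\Nil(H)$. Since $G$ is a map of bimodules, $f\eta=\xi f$ implies $fT_h(\eta)=T_{h'}(\xi)f$. Starting from $\eta=0$, $\xi=0$ and iterating, we get $f\eta(h)=\eta(h')f$. So \eqref{eq:projection} is full.
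\end{proof}

\section{Construction of the equivalence and its properties}
\subsection{Proof of equivalence}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use $\SMps$ to identify $\Ss_1$ and $\Ss_0$ with a single category $\Ss$, so that the bimodules of both sides are bimodules over $\Ss$. A subscript $\lambda$ records the side.

\emph{The case $D\ne\emptyset$.} The functor $\SMps$ preserves ranks and dimensions of Hom spaces. By \eqref{eq:h1}, the spaces $H^1_1(S,T)$ and $H^1_0(S,T)$ therefore have the same dimension for all $S,T\in\Sigma$. By \eqref{eq:bimodule}, there is an isomorphism of bimodules $H^1_1\simeq H^1_0$. Proposition~\ref{prop:solve} now gives
\[\Cat_1\xleftarrow{\ \simeq\ }\Nil(H^1_1)\simeq\Nil(H^1_0)\xrightarrow{\ \simeq\ }\Cat_0.\]

\emph{The case $D=\emptyset$.} Let $L$ be the kernel of the bimodule map $\delta=d_1-d_0:A^1\to A^2$. On a curve, $\Lambda$ kills one-forms and is injective on two-forms. So \eqref{eq:hodge} shows that $L=\ker d_0^*$, and that $L$ is a slice for $d_0$.

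It is also a slice for $d_1$. Indeed, for $f\in A^0$ we have $d_1f-d_0f=\delta f\in L$, because $\delta^2=0$. Hence $d_1A^0+L=d_0A^0+L=A^1$. If $d_1f\in L$, then $d_0f\in L$, so $d_0f=0$. Thus $f$ is a morphism of Higgs bundles, and since $\SMps$ is full, $d_1f=0$.

As $d_1=d_0$ on $L$, the two equations \eqref{eq:MC} coincide, and Proposition~\ref{prop:gauge} gives
\[\Cat_1\xleftarrow{\ \simeq\ }\MC(L,d_1)=\MC(L,d_0)\xrightarrow{\ \simeq\ }\Cat_0.\]

In either case, choose a quasi-inverse of the left arrow which is given on $\Ss_1$ by $V\mapsto(V,0)$ and $f\mapsto f$. Let $\SM:\Cat_1\to\Cat_0$ be the composite. It is a $\CC$-linear equivalence, and its restriction to $\Ss_1$ is $\SMps$. Like any equivalence of abelian categories, it is exact.
\end{proof}

\subsection{Further properties}
The additional properties established in \cite[Section 5]{Tra26} for socle filtrations and cohomology hold for our functor too.

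\begin{coroll}\label{cor:properties}
The functor $\SM$ preserves ranks and socle filtrations, and for these filtrations $\gr\SM(E)\simeq\SMps(\gr E)$. For $E,F\in\Conn$ and all $i$, there are natural isomorphisms
\[H^i(E,F)\simeq H^i(\SM(E),\SM(F))\]
between logarithmic De Rham and Dolbeault cohomology.
\end{coroll}
\begin{proof}
An equivalence preserves socles, and so by exactness the whole socle filtration. Hence $\gr\SM(E)\simeq\SM(\gr E)=\SMps(\gr E)$, which also gives the equality of ranks.

For the last claim, we express each $H^i$ in terms of the linear category $\Cat_\lambda$. We have $H^0=\Hom$. By Lemma~\ref{lem:cohomology}, $H^2(E,F)$ is zero if $D\neq\emptyset$, and is $\Hom(F,E)^\vee$ otherwise. After a smooth splitting, an extension of $E$ by $F$ is given by a closed element of $A^1(E,F)$, and changing the splitting adds an arbitrary exact element. All these extensions lie in $\Cat_\lambda$ by Lemma~\ref{lem:abelian}. So $H^1(E,F)=\Ext^1_{\Cat_\lambda}(E,F)$.
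\end{proof}

The proof also describes the two categories explicitly.

\begin{coroll}
Suppose that $D\ne\emptyset$. Let $Q$ be the quiver whose vertices are the isomorphism classes of irreducible objects of $\Conn$, with
\[\dim\Hom(S,T)+(2g-2+|D|)\rank S\rank T\]
arrows from $S$ to $T$. Then $\Conn$ and $\Higgs$ are both equivalent to the category of nilpotent representations of $Q$ of finite total dimension.
\end{coroll}
\begin{proof}
Choose a basis of each $H^1(S,T)$. By \eqref{eq:h1} and \eqref{eq:bimodule}, an element $h\in H^1(V,V)$ is then a representation of $Q$ on the spaces $V_S$. It is triangular exactly when this representation has a finite filtration on whose graded pieces all arrows act by zero, that is, when it is nilpotent. Now apply Proposition~\ref{prop:solve} and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
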